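\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks[1]

\begin{document}

\title[SPECIAL VALUES OF SELBERG ZETA FUNCTIONS]
{Special values of the even and odd Selberg zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

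\begin{abstract}
The Selberg zeta function of the modular group splits into an even
and an odd factor. We evaluate the quotient of these factors at every
positive integer. At $k\geq 2$ the value is an explicit multiple of
the product of the period ratios of the Hecke eigenforms of weight $2k$.
We deduce this from a formula for the leading coefficient at zero of the
Ruelle zeta function of $PGL_2(\ZZ)$, twisted by any irreducible
finite-dimensional representation of $PGL_2(\RR)$.
As applications, we express $L(\Delta,3)/L(\Delta,2)$ as a product over
closed geodesics, and we evaluate in closed form a product over the
spectrum of the Gauss--Kuzmin--Wirsing operator.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect1}

This article deals with the problem of finding ``class number formulae''
for the zeta functions of Selberg and Ruelle. We show that, for the
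extended modular group, such formulae involve the periods of cusp forms.

We begin with the zeta functions. An element of $PGL_2(\ZZ)$ is called
hyperbolic if it has infinite order and two real fixed points.
Let $\cP$ be the set of primitive hyperbolic conjugacy classes of
$PGL_2(\ZZ)$, and let $N\gamma>1$ be the square of the larger eigenvalue
of $\gamma$. Put $\chi_+=1$ and $\chi_-=\det$. For a sign $\sigma$ and
$\Re s>1$, set
\begin{equation}\label{eqn1.1}
 Z_\sigma(s):=\prod_{\gamma\in\cP}\prod_{m\geq0}
 \bigl(1-\chi_\sigma(\gamma)(\det\gamma)^m N\gamma^{-s-m}\bigr),
 \qquad Q(s):=\frac{Z_+(s)}{Z_-(s)} .
\end{equation}
The product $Z_+Z_-$ is the Selberg zeta function of $PSL_2(\ZZ)$, and
the two factors belong to the even and the odd Maass forms (\cite{E1}).
They are meromorphic on $\CC$, and
\begin{equation}\label{eqn1.2}
 Z_\sigma(s)=\det(1-\sigma\cL_s),\qquad
 \cL_sh(z):=\sum_{n\geq1}(z+n)^{-2s}h\Bigl(\frac1{z+n}\Bigr),
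\end{equation}
where $\cL_s$ is Mayer's transfer operator (\cite{MA1,E1,LZ1}).

Let $k$ be a positive integer and let $w:=2k-2$. The irreducible
finite-dimensional representations of $PGL_2(\RR)$ restrict on
$PGL_2(\ZZ)$ to the representations $\chi_\sigma\otimes\mathrm{Sym}^w$.
Their {\em Ruelle zeta functions} are
\begin{equation}\label{eqn1.3}
 R_k^\sigma(s):=\prod_{\gamma\in\cP}
 \det\bigl(1-\chi_\sigma(\gamma)\mathrm{Sym}^w(\gamma)N\gamma^{-s}\bigr)
 =\frac{Z_\sigma(s+1-k)}{Z_{-\sigma}(s+k)} .
\end{equation}
The second equality holds because $\mathrm{Sym}^w(\gamma)$ has the
eigenvalues $(\det\gamma)^mN\gamma^{w/2-m}$ $(0\leq m\leq w)$.

The problem of evaluating a Ruelle zeta function at $s=0$ goes back to
Fried \cite{F1}. For orientable hyperbolic surfaces it is solved by
Selberg's functional equation; see \cite{FS1} for closed surfaces with
non-unitary twists and \cite{T1} for surfaces with cusps.
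That method evaluates the product $R_k^+R_k^-$, but not its factors.
Indeed, the functional equation compares $Z_\sigma(1-k)$ with
$Z_\sigma(k)$, whereas \eqref{eqn1.3} contains $Z_{-\sigma}(k)$.
What is missing is the value $Q(k)$ of a convergent Euler product, and to
our knowledge it was not known for any $k$.
Our aim is to settle both questions for all $k$.

We need the following notation. For $k\geq2$, let $V$ be the space of
polynomials of degree at most $w$, with the action
$(P|\mat abcd)(z)=(cz+d)^wP(\frac{az+b}{cz+d})$, extended to the group
ring. We put
\begin{align*}
 T&:=\mat1101,\quad T':=\mat1011,\quad S:=\mat0{-1}10,\quad
 U:=TS,\quad J:=\mat0110,\\
 V^\sigma&:=\{P\in V\ |\ P|J=\sigma P\},\qquad \Sigma P:=P|T+P|T',\\
 W^\sigma&:=\{P\in V^\sigma\ |\ \Sigma P=P\},\\
 \langle z^m,z^n\rangle&:=\delta_{mn}{\textstyle\binom wm}^{-1}
 \quad\text{(a bilinear form on $V$).}
\end{align*}
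Let $f_1,\dots,f_d$ be the normalized cuspidal Hecke eigenforms of weight
$2k$ on $SL_2(\ZZ)$. For each such $f$ we write the period polynomial as
\begin{equation}\label{eqn1.4}
 r_f(z):=\int_0^{i\infty}f(t)(tz+1)^w\,dt=r_f^+(z)+i\,r_f^-(z)
\end{equation}
with real polynomials $r_f^\pm$. By the Eichler--Shimura theorem,
$r_{f_1}^+,\dots,r_{f_d}^+$ is a basis of $W^+$, and
$z^w-1,r_{f_1}^-,\dots,r_{f_d}^-$ is a basis of $W^-$
(see Section \ref{sect3}).

\begin{defn}\label{defn1.1}
We denote by $\Omega_k^\sigma$ the Gram determinant of this basis of
$W^\sigma$ with respect to $\langle\ ,\ \rangle$. We denote by
$t_k^\sigma$ the absolute value of the product of the non-zero
eigenvalues of $1-\Sigma$ on $V^\sigma$. Finally we put
\begin{equation*}
 P_k:=\prod_{j=1}^d 2^{w+1}\pi\,(f_j,f_j),\qquad
 (f,g):=\int_{SL_2(\ZZ)\backslash H}f\bar g\,y^{w}\,dx\,dy .
\end{equation*}
\end{defn}

The number $t_k^\sigma$ is a positive integer computed from binomial
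coefficients. It plays the part of a class number, and $\Omega_k^\sigma$
that of a regulator. Our first result is:

\begin{thm}\label{thm1.1}
Let $k\geq2$. Then $R_k^-$ and $R_k^+$ vanish at $s=0$ to the exact orders
$d$ and $d+1$, and
\begin{equation*}
 \lim_{s\to0}\left|\frac{R_k^-(s)}{s^{d}}\right|
 =\frac2{w!}\,\frac{t_k^-P_k}{\Omega_k^-},\qquad
 \lim_{s\to0}\left|\frac{R_k^+(s)}{s^{d+1}}\right|
 =\frac1{w!}\left|\frac{\zeta'(2-2k)}{\zeta(1-2k)}\right|
 \frac{t_k^+P_k}{\Omega_k^+}.
\end{equation*}
\end{thm}

From this we obtain the special values of $Q$:

\begin{thm}\label{thm1.2}
For every integer $k\geq2$,
\begin{equation}\label{eqn1.5}
 \left(\frac{Z_+(k)}{Z_-(k)}\right)^2
 =\frac{\pi\sqrt2}{8^k}\binom{2k-2}{k-1}
 \frac{t_k^+\,\Omega_k^-}{t_k^-\,\Omega_k^+}.
\end{equation}
In particular,
\begin{equation}\label{eqn1.6}
 Q(k)^2\ \in\ \QQ^\times\cdot\sqrt2\,\pi^{1-2d}
 \prod_{j=1}^d\left(\frac{L(f_j,2k-1)}{L(f_j,2k-2)}\right)^2 .
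\end{equation}
\end{thm}

Thus $Q(k)$ is transcendental for $k=2,3,4,5,7$. For example, with
$\Delta$ the normalized cusp form of weight $12$,
\begin{equation}\label{eqn1.7}
 Q(2)^2=\frac{\pi\sqrt2}{8},\qquad
 Q(6)^2=\frac{243\sqrt2}{512\,\pi}
 \left(\frac{L(\Delta,3)}{L(\Delta,2)}\right)^2 .
\end{equation}
Only the classes with $\det\gamma=-1$ contribute to $Q$. So the period
ratio of $\Delta$ is given by an absolutely convergent product over the
solutions of negative Pell equations.

It remains to treat $k=1$. Here $\cL_1$ is the Gauss--Kuzmin--Wirsing
operator. It has the simple eigenvalue $\lambda_1=1$, and its other
eigenvalues $\lambda_2=-0.30366\ldots$, $\lambda_3=0.10088\ldots$, and so
on, are real and lie in $(-1,1)$ (\cite{MR1}).

\begin{thm}\label{thm1.3}
We have $R_1^+(0)=3$, $\lim_{s\to0}s^2R_1^-(s)=3/\pi^2$ and
$Q'(1)^2=\pi^3\sqrt2/12$. Moreover,
\begin{equation}\label{eqn1.8}
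 \prod_{n\geq2}\frac{1-\lambda_n}{1+\lambda_n}
 =\sqrt{\frac{12\sqrt2}{\pi}}\;\log2=1.61101\ldots .
\end{equation}
\end{thm}

The following conventions are used throughout. The letter $H$ denotes the
upper half-plane. An integral between two cusps is taken along the
geodesic in $H$. Powers and logarithms are principal values. For a
vector $v$ and a linear form $\alpha$, we write $v\otimes\alpha$ for the
operator $h\mapsto\alpha(h)v$. Empty products and determinants equal $1$.

\begin{rem}\label{rem1.1}
Freixas i Montplet and von Pippich \cite{FP1} evaluated $(Z_+Z_-)'(1)$ by
an arithmetic Riemann--Roch theorem. With Theorem \ref{thm1.3}, their
formula determines $Z_+'(1)$ and $Z_-(1)$ separately. For $k\geq2$ we
evaluate the quotient only, and not the product $Z_+(k)Z_-(k)$.

On compact surfaces, quotients of Neumann and Dirichlet determinants are
known to involve periods $($\cite{B1}$)$, and the shape of \eqref{eqn1.5}
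is what the Cheeger--M\"uller theorem \cite{MU1} suggests. Those results
do not apply in the presence of cusps, and we do not use them.
That period polynomials give eigenfunctions of $\cL_{1-k}$ was observed
by Lewis--Zagier \cite{LZ1} and Chang--Mayer \cite{CM1}.
The new point here is the computation of the first order perturbation of
these eigenvalues $($Proposition \ref{prop4.2}$)$.
\end{rem}

\section{The functional equation of the quotient}
\label{sect2}

In this section we find the functional equation of $Q$. It comes from a
trace formula which is equivalent to Venkov's formula for the odd
spectrum \cite{V1}. Since we need the exact constants, we include a proof.

Let $u_j$ be an orthonormal eigenbasis of the discrete spectrum of
$PSL_2(\ZZ)\backslash H$, with eigenvalues $\frac14+\rho_j^2$ and with
$u_j(-\bar z)=\eta_ju_j(z)$. Let
\begin{equation*}
 \varphi(s):=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}
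 \frac{\zeta(2s-1)}{\zeta(2s)},\qquad \varphi(\tfrac12)=-1 .
\end{equation*}
We call an even function $g$ admissible if
$\hat g(\rho)=\int_\RR g(x)e^{i\rho x}dx$ is holomorphic and
$O((1+|\rho|)^{-2-\delta})$ in a strip $|\Im\rho|\leq\frac12+\delta$
with $\delta>0$.

\begin{lem}\label{lem2.1}
For admissible $g$,
\begin{multline*}
 \sum_j\eta_j\hat g(\rho_j)
 -\frac1{4\pi}\int_\RR\hat g(\rho)\frac{\varphi'}{\varphi}
 (\tfrac12+i\rho)\,d\rho-\frac{\hat g(0)}4\\
 =\sum_{\substack{\gamma\in\cP\\ \det\gamma=-1}}\
 \sum_{\substack{m>0\\ m\text{ odd}}}
 \frac{\log N\gamma\cdot g(m\log N\gamma)}{\cosh(\frac m2\log N\gamma)}
 +\frac{\log2}2\,g(0)+\frac12\int_0^\infty g(x)\tanh\frac x4\,dx .
\end{multline*}
\end{lem}

\begin{proof}
By the usual approximation we may take $g\in C_c^\infty(\RR)$. Let
$\kappa(u)$, where $u=|z-z'|^2/4yy'$, be the corresponding point-pair
invariant (\cite[\S1.8]{I1}). Thus $g(x)=2q(\sinh^2\frac x2)$ and
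\begin{equation*}
 q(v)=\int_v^\infty\frac{\kappa(u)\,du}{\sqrt{u-v}},\qquad
 \kappa(u)=-\frac1\pi\int_u^\infty\frac{dq(v)}{\sqrt{v-u}} .
\end{equation*}
Let $K(z,z')$ be its automorphic kernel for $PSL_2(\ZZ)$. We integrate
$K(z,-\bar z)$ over the part $y\leq Y$ of the standard fundamental domain.
The Eisenstein series is even, so it contributes exactly as in the
ordinary trace formula (\cite[\S10.2]{I1}). Hence the spectral side is
the left side of the lemma plus $g(0)\log Y+o(1)$.

The geometric side is a sum over the elements of $PGL_2(\ZZ)$ of
determinant $-1$. Their conjugacy classes under $PSL_2(\ZZ)$ and under
$PGL_2(\ZZ)$ are the same. A hyperbolic one is $\gamma^m$ with
$\gamma\in\cP$, $\det\gamma=-1$ and $m$ odd, and its centralizer in
$PSL_2(\ZZ)$ is generated by $\gamma^2$. It is conjugate over $\RR$ to
$z\mapsto-e^{l}\bar z$, where $l=m\log N\gamma$. With $v=x/y$, its
contribution tends to
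\begin{equation*}
 2\log N\gamma\int_\RR
 \kappa\bigl(v^2\cosh^2\tfrac l2+\sinh^2\tfrac l2\bigr)\,dv
 =\frac{\log N\gamma\cdot g(l)}{\cosh\frac l2}.
\end{equation*}

The remaining elements are reflections. They form two classes, whose
mirrors are the lines $x=x_0$ with $x_0=0$ and $x_0=\frac12$. In each case
the centralizer in $PSL_2(\ZZ)$ is generated by the half-turn about
$x_0+iy_0$, where $y_0=1$ and $y_0=\frac12$ respectively. For large $Y$ we
have to integrate $\kappa(v^2)\,dv\,dy/y$, with $v=(x-x_0)/y$, over
$y_0/\sqrt{1+v^2}\leq y\leq Y$. As $\int_\RR\kappa(v^2)dv=g(0)/2$, the two
classes together give
\begin{equation*}
 g(0)\log Y+\frac{\log2}2\,g(0)+\int_\RR\kappa(v^2)\log(1+v^2)\,dv .
\end{equation*}
Finally we use
$\int_0^v\log(1+u)\,du/\sqrt{u(v-u)}=2\pi\log\frac12(1+\sqrt{1+v})$.
It turns the last integral into
\begin{equation*}
 -2\int_0^\infty g'(x)\log\cosh\frac x4\,dx
 =\frac12\int_0^\infty g(x)\tanh\frac x4\,dx. \qedhere
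\end{equation*}
\end{proof}

\begin{prop}\label{prop2.2}
With a constant sign,
\begin{equation}\label{eqn2.1}
 Q(1-s)=\pm\,2^{s-\frac12}\sqrt\pi\,
 \frac{\Gamma(\frac12-s)}{\Gamma(1-s)}\,
 \frac{\zeta(2s-1)}{\zeta(2s)}\,Q(s).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqn1.1} we have
\begin{equation}\label{eqn2.2}
 \log Q(s)=-2\sum_{\substack{\gamma\in\cP\\ \det\gamma=-1}}\
 \sum_{\substack{m>0\\ m\text{ odd}}}
 \frac1m\,\frac{N\gamma^{-ms}}{1+N\gamma^{-m}} .
\end{equation}
Put $a=s-\frac12$ with $\Re a>\frac12$, and apply Lemma \ref{lem2.1} to
$g(x)=e^{-a|x|}-ae^{-|x|}$. Expanding $\tanh\frac x4$ in powers of
$e^{-x/2}$, we see that
\begin{equation*}
 \frac12\int_0^\infty e^{-ax}\tanh\frac x4\,dx
 =\frac1{2a}+\frac{\Gamma'}\Gamma(s)-\frac{\Gamma'}\Gamma(s+\tfrac12).
\end{equation*}
Therefore
\begin{equation*}
 \frac{Q'}Q(s)+\frac{\log2}2+\frac{\Gamma'}\Gamma(s)
 -\frac{\Gamma'}\Gamma(s+\tfrac12)
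 =-\frac1{4\pi}\int_\RR\frac{2a}{a^2+\rho^2}\,
 \frac{\varphi'}\varphi(\tfrac12+i\rho)\,d\rho+\Xi(a),
\end{equation*}
where $\Xi$ is an odd meromorphic function on $\CC$. This identity extends
to $\Re a>0$. Let $a$ tend to $i\tau$ and to $-i\tau$, where $\tau$ is
real and avoids the poles, and add the two limits.
The terms $\Xi$ cancel. The function
$\frac{\varphi'}\varphi(\frac12+i\rho)$ is real and even, so by Poisson's
formula the two integral terms add up to
$-\frac{\varphi'}\varphi(\frac12+i\tau)$. Consequently the logarithmic
derivative of
\begin{equation*}
 \frac{Q(s)}{Q(1-s)}\,2^{s-\frac12}\,
 \frac{\Gamma(s)\Gamma(\frac32-s)}{\Gamma(s+\frac12)\Gamma(1-s)}\,\varphi(s)
\end{equation*}
vanishes identically. The value of this function at $s=\frac12$ is
$\pm1$, and \eqref{eqn2.1} follows.
\end{proof}

\section{Reduced transfer operators}
\label{sect3}

The operator $\cL_s$ has a pole at $s=1-k$. In this section we remove the
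pole, and then separate off the polynomials.

Let $\cH$ be the Hardy space of the disc $D=\{|z-1|<\frac32\}$, and let
$\cH_0$ be the subspace where $h(0)=0$. The space $V$ is understood over
$\CC$, and $V_0:=V\cap\cH_0$. For $\Re s>\frac12$ and any $h$
holomorphic in $D$, the function $\cL_sh$ is holomorphic in
$\Re z>-\frac35$, which contains $\overline D$. So $\cL_s$ is of trace
class on $\cH$, and \eqref{eqn1.2} refers to this operator. It is
continued in $s$ by splitting off a Taylor polynomial of $h$ at $0$ and
using $\cL_sz^m=\zeta(2s+m,z+1)$. The residue of the Hurwitz zeta
function does not depend on $z$. Hence
\begin{equation*}
 \cK_sh:=\cL_sh-(\cL_sh)(0)\qquad(h\in\cH_0)
\end{equation*}
is an {\em entire} family of trace class operators on $\cH_0$. We put
$\cM_s^\sigma:=1-\sigma\cK_s$. For all $s$,
\begin{equation}\label{eqn3.1}
 \cK_sh(z)-\cK_sh(z+1)=(z+1)^{-2s}h\Bigl(\frac1{z+1}\Bigr),
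\end{equation}
and $\cL_s$ satisfies the same identity on $\cH$ away from its poles.

\begin{lem}\label{lem3.1}
Put $e_s(z):=1-(z+1)^{-2s}$. Then
\begin{enumerate}
\item $\det\cM_s^+=2\,\dfrac{\zeta(2s-1)}{\zeta(2s)}\,Z_+(s)$;
\item $(\cM_s^-h)(1)=0$ for every $h\in\cH_0$;
\item $\det(\cM_s^-+z\otimes\alpha)=\alpha(e_s)Z_-(s)$ for every continuous
linear form $\alpha$ on $\cH_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuation we may assume that $s$ is real and $s>1$. Then the
spectral radius of $\cL_s$ is less than $1$ (\cite{MA1}).
Let $C$ be an invertible operator on $\cH=\CC\oplus\cH_0$ with $C-1$ of
trace class. By Cramer's rule, its compression to $\cH_0$ has the
determinant
\begin{equation}\label{eqn3.2}
 \det C\cdot(C^{-1}1)(0).
\end{equation}

Now $(\cL_s^l1)(0)$ is the sum of $q^{-2s}$ over the continued fractions
$[0;n_1,\dots,n_l]$, where $q$ is the denominator. Each rational number in
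$(0,1)$ has two such expansions, while $0$ and $1$ have one each.
So $((1-\cL_s)^{-1}1)(0)=2\zeta(2s-1)/\zeta(2s)$. This proves (1).

By \eqref{eqn3.1} at $z=0$, the function $g=(1+\cL_s)h$ satisfies
$g(1)-g(0)=-h(0)$ for every $h\in\cH$. This proves (2). Writing
$G=(1+\cL_s)^{-1}$, it also shows that $(Gz)(0)=-1$. Moreover
$\cL_se_s=(z+1)^{-2s}$, so that $G1=e_s$. Extend $\alpha$ by
$\alpha(1)=0$, and take $C=1+\cL_s+z\otimes\alpha$. If
$1+\alpha(Gz)\neq0$, then
\begin{equation*}
 \det C=Z_-(s)(1+\alpha(Gz)),\qquad
 C^{-1}1=e_s-\frac{\alpha(e_s)}{1+\alpha(Gz)}\,Gz .
\end{equation*}
Thus \eqref{eqn3.2} gives (3) in this case, and in general by continuity
in $\alpha$.
\end{proof}

\begin{lem}\label{lem3.2}
Let $k\geq1$. The operator $\cK_{1-k}$ preserves $V_0$, and
\begin{equation}\label{eqn3.3}
 (\cK_{1-k}h)^{(w+1)}=-\cL_k\,h^{(w+1)}\qquad(h\in\cH_0).
\end{equation}
The determinant of $\cM_{1-k}^\sigma$ on $\cH_0/V_0$ is $Z_{-\sigma}(k)$.
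\end{lem}

\begin{proof}
For $1\leq m\leq w$, the function $\zeta(m-w,z+1)$ is a polynomial of
degree at most $w$. So $V_0$ is preserved, and both sides of
\eqref{eqn3.3} vanish on it. If $h\in z^{w+1}\cH$, then $\cK_{1-k}h$ is
the convergent series
$\sum_n\{(z+n)^wh(\frac1{z+n})-n^wh(\frac1n)\}$. We differentiate it term
by term using Bol's identity
\begin{equation*}
 \frac{d^{w+1}}{dz^{w+1}}\Bigl\{(z+n)^wh\Bigl(\frac1{z+n}\Bigr)\Bigr\}
 =-(z+n)^{-w-2}h^{(w+1)}\Bigl(\frac1{z+n}\Bigr),
\end{equation*}
and obtain \eqref{eqn3.3}.

Hence $h\mapsto h^{(w+1)}$ identifies $\cK_{1-k}$ on $\cH_0/V_0$ with
$-\cL_k$ on a space of holomorphic functions on $D$. This space, like
$\cH$, contains all functions holomorphic near $\overline D$. A
generalized eigenfunction of $\cL_k$ with non-zero eigenvalue is in the
image of $\cL_k$, so it is holomorphic near $\overline D$. Thus the
non-zero eigenvalues and their multiplicities are the same on the two
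spaces, and so are the determinants.
\end{proof}

For the rest of this section let $k\geq2$. We recall the basic facts on
$V$. One checks that
$\langle P|\gamma,P'\rangle=\langle P,P'|{}^t\gamma\rangle$. So $\Sigma$
is self-adjoint, as was used by Speyer \cite{SP1}, and
$V^+\perp V^-$. Since $JTJ=T'$, the operator $\Sigma$ preserves $V^\pm$.
Up to sign, $T=US$ and $T'=U^2S$. Hence $\Sigma P=P$ is equivalent to
$P|(1+S)=P|(1+U+U^2)$. A polynomial fixed by both $S$ and $U$ is zero.
Therefore
\begin{equation}\label{eqn3.4}
 W^+\oplus W^-=\{P\in V\ |\ P|(1+S)=P|(1+U+U^2)=0\}.
\end{equation}
This is the usual space of period polynomials. Its odd part is $W^+$, its
even part is $W^-$, and $r_f(z)=-\int_0^{i\infty}f(t)(z-t)^wdt$. So the
bases in Section \ref{sect1} are those of the Eichler--Shimura theorem
(\cite[\S1.1]{KZ1}).

Fix $\sigma$, and let $V'$ be the space of polynomials of degree less than
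$w$. We define
\begin{equation*}
 AP:=P|T(1+\sigma J)\quad(P\in V),\qquad
 \beta h(z):=h(z-1)-h(z)\quad(h\in V_0).
\end{equation*}
Then $A$ maps $V$ into $V^\sigma$ and agrees with $\Sigma$ on $V^\sigma$.
The map $\beta:V_0\to V'$ is an isomorphism, with determinant $\pm w!$ in
the monomial bases.

\begin{lem}\label{lem3.3}
\begin{enumerate}
\item The coefficient of $z^w$ in $(1-A)P$ is $-\sigma P(1)$.
\item If $P(1)=0$, then $\beta\cM^\sigma_{1-k}(P|T)=(1-A)P$.
\item The kernel of $\cM_{1-k}^\sigma$ on $\cH_0$ is $W^\sigma|T$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is immediate, and the second is \eqref{eqn3.1}. The
Euler product shows that $Z_{-\sigma}(k)\neq0$. So by Lemma \ref{lem3.2}
the kernel lies in $V_0$. The kernel of $1-A$ is $W^\sigma$, and by (1)
its elements vanish at $1$. Now (3) follows from (2).
\end{proof}

\section{Linear forms associated with cusp forms}
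\label{sect4}

Next we construct the cokernel of $\cM_{1-k}^\sigma$ and compute its
pairing with the kernel. Let $k\geq2$, and let $f$ be one of
$f_1,\dots,f_d$. Its Fourier coefficients are real. We put
\begin{equation*}
 I(h):=\int_0^1f(z)h(z)\,dz,\qquad I^*(h):=\int_{-1}^0f(z)h(-z)\,dz .
\end{equation*}
These are continuous linear forms on $\cH$. They also make sense for
$z^{c}h$ and $h\log z$, because $f$ decays exponentially at the cusps. If
$h(\bar z)=\overline{h(z)}$, then $I^*(h)=\overline{I(h)}$.

\begin{defn}\label{defn4.1}
With $c_+=1$ and $c_-=i$, we define
$\mu_f:=c_\sigma^{-1}(I+\sigma I^*)$.
\end{defn}

For $P\in V$ we also put $\ell(P):=\int_0^{i\infty}fP\,dz=\langle P,r_f\rangle$.
Then $\ell(P)=c_\tau\langle P,r_f^\tau\rangle$ for $P\in V^\tau$. For real
$P$ we have $\overline{\ell(P)}=\ell(P|J)$.

\begin{lem}\label{lem4.1}
\begin{enumerate}
\item For $h\in V_0$, we have $\mu_f(h)=\langle A\beta h,r_f^\sigma\rangle$.
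\item For $h\in\cH_0$ and $\eps\in\CC$, we have
$\mu_f(\cM^\sigma_{1-k+\eps}h)=\mu_f((1-z^{2\eps})h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $g$ is holomorphic with at most polynomial growth in the
strip $0\leq\Re z\leq1$. Cauchy's theorem and the periodicity of $f$ give
\begin{equation}\label{eqn4.1}
 I(g)=\int_0^{i\infty}f(z)\{g(z)-g(z+1)\}\,dz .
\end{equation}
Thus $I(h)=\ell(\beta h|T)$ for $h\in V_0$. By conjugation,
$I^*(h)=\ell(\beta h|TJ)$. This proves (1).

Let $s=1-k+\eps$ be real and large. By \eqref{eqn3.1} and \eqref{eqn4.1},
\begin{equation*}
 I(\cK_sh)=\int_1^{1+i\infty}f(z)z^{-2s}h(1/z)\,dz
 =\int_{-1}^0f(u)(-u)^{2s+w}h(-u)\,du=I^*(z^{2\eps}h),
\end{equation*}
where we substituted $z=-1/u$. Conjugating this for real $h$, and using
linearity, we get $I^*(\cK_sh)=I(z^{2\eps}h)$ as well. So (2) holds for
large real $\eps$. Both sides are entire in $\eps$.
\end{proof}

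The derivative of (2) at $\eps=0$ contains a logarithm. The next
proposition shows that on the kernel the logarithm cancels and leaves a
multiple of $\pi$.

\begin{prop}\label{prop4.2}
Let $p\in W^\sigma$ be real, and put $p^*:=p|(T-T')$. Then
\begin{equation*}
 (I+\sigma I^*)\bigl((p|T)\log z\bigr)=\frac{\pi i}6\,\ell(p^*).
\end{equation*}
\end{prop}

\begin{proof}
For real $P\in V$, put
\begin{equation*}
 X(P):=\int_0^{i\infty}fP\log z\,dz,\qquad
 Y(P):=\int_0^{i\infty}fP\log(z+1)\,dz .
\end{equation*}
We evaluate $I(P\log z)$ in two ways: by moving the path as in
\eqref{eqn4.1}, and by substituting $z/(z+1)$ for $z$. This gives
\begin{equation}\label{eqn4.2}
 I(P\log z)=X(P)-Y(P|T)=X(P|T')-Y(P|T').
\end{equation}
In particular,
\begin{equation}\label{eqn4.3}
 Y(P|(T-T'))=X(P|(1-T')).
\end{equation}
On the path from $0$ to $i\infty$ we have $\log(-1/z)=\pi i-\log z$. So the
substitution of $-1/z$ for $z$ gives $\ell(P|S)=-\ell(P)$ and
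\begin{equation}\label{eqn4.4}
 X(P|S)=X(P)-\pi i\,\ell(P).
\end{equation}
The same substitution, applied after complex conjugation, gives
\begin{equation}\label{eqn4.5}
 \overline{X(P)}=-X(P|J),\qquad \overline{Y(P)}=Y(P|J)-X(P|J).
\end{equation}

First we compute $Y(p)$. Take $P=p^*|S=p|(U-U^2)$. By \eqref{eqn3.4},
\begin{equation*}
 P|(T-T')=p|(U-U^2)^2S=3p,\qquad P|T'=p|(1-U)S=-p-p|T .
\end{equation*}
Since $p^*+p=2p|T$, the identities \eqref{eqn4.3} and \eqref{eqn4.4} yield
\begin{equation}\label{eqn4.6}
 3Y(p)=X(p^*|S)+X(p+p|T)=3X(p|T)-\pi i\,\ell(p^*).
\end{equation}

Now let $E$ be the left side in the proposition. We have
$p|T^mJ=\sigma p|T'^m$. So \eqref{eqn4.2} and \eqref{eqn4.5} give
\begin{equation*}
 E=X(p^*+p|T'^2)-Y(p|(T^2+T'^2)).
\end{equation*}
From $p|(T+T')=p$ we get $2p|(T^2+T'^2)=p+p^*|(T-T')$. Hence, by
\eqref{eqn4.3} and \eqref{eqn4.6},
\begin{equation*}
 2E=X\bigl(p^*+2p|T'^2-p|T+p^*|T'\bigr)+\frac{\pi i}3\,\ell(p^*).
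\end{equation*}
The argument of $X$ equals $p|(-1+T+T')T'$, which is zero.
\end{proof}

We shall combine this with Haberland's formula (\cite[p.\ 243]{KZ1},
\cite[Theorem 3.3]{PP1}), which in our notation reads
\begin{equation}\label{eqn4.7}
 \bigl|\langle r_{f_j}^\sigma|(T-T'),\,r_{f_i}^{-\sigma}\rangle\bigr|
 =3\cdot2^{w+1}\,\delta_{ij}\,(f_j,f_j).
\end{equation}
It is usually stated with $T-T^{-1}$ and the invariant form
$\langle P,P'|S\rangle$. The two versions agree up to sign, because
$T^{-1}=ST'S^{-1}$ and $S$ acts by $-1$ on period polynomials.

Write $\dot\cM$ for the derivative of $\cM_s^\sigma$ at $s=1-k$. By
Lemma \ref{lem4.1} (2) we have $\mu_f(\dot\cM h)=-2\mu_f(h\log z)$. Note
that $p^*\in V^{-\sigma}$. So Proposition \ref{prop4.2} and \eqref{eqn4.7}
give
\begin{equation}\label{eqn4.8}
 \bigl|\mu_{f_i}\bigl(\dot\cM(r_{f_j}^\sigma|T)\bigr)\bigr|
 =2^{w+1}\pi\,\delta_{ij}\,(f_j,f_j)\qquad(1\leq i,j\leq d).
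\end{equation}

\section{Leading coefficients of Ruelle zeta functions}
\label{sect5}

In this section we prove Theorem \ref{thm1.1}. We start from a standard
fact of perturbation theory.

\begin{lem}\label{lem5.1}
Let $C(\eps)-1$ be a holomorphic family of trace class operators on a
Hilbert space. Let $h_1,\dots,h_n$ be a basis of $\ker C(0)$, and let
$\mu_1,\dots,\mu_n$ be a basis of the linear forms that vanish on the
image of $C(0)$. Then
\begin{equation*}
 \det C(\eps)=\Theta\,\det\bigl(\mu_i(C'(0)h_j)\bigr)\,\eps^n+O(\eps^{n+1}),
\end{equation*}
where $\Theta$ depends only on $C(0)$ and the two bases.
\end{lem}

\begin{proof}
Let $\Pi$ be a projection onto the kernel. The operator
$C(\eps)(1-\Pi+\eps^{-1}\Pi)$ has determinant $\eps^{-n}\det C(\eps)$, and
it tends to $C(0)(1-\Pi)+C'(0)\Pi$. The determinant of the limit is an
alternating multilinear function of the vectors $C'(0)h_j$. It depends
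only on their classes modulo the image of $C(0)$.
\end{proof}

Let $k\geq2$ and $\cM:=\cM^\sigma_{1-k}$. For $1\leq j\leq d$, put
$p_j:=r_{f_j}^\sigma$ and $\mu_j:=\mu_{f_j}$. When $\sigma=-$, we add
$p_0:=z^w-1$ and $\mu_0(h):=2h(1)$. Let $n=\dim W^\sigma$ be the number of
indices, and put $h_j:=p_j|T$. By Lemma \ref{lem3.3}, the $h_j$ form a
basis of $\ker\cM$.

\begin{lem}\label{lem5.2}
The $\mu_j$ form a basis of the linear forms that vanish on the image of
$\cM$. The constant of Lemma \ref{lem5.1} for $\cM$ and these bases
satisfies
\begin{equation*}
 |\Theta|=\frac{Z_{-\sigma}(k)}{w!}\cdot\frac{t_k^\sigma}{\Omega_k^\sigma}.
\end{equation*}
\end{lem}

\begin{proof}
By Lemmas \ref{lem4.1} (2) and \ref{lem3.1} (2), each $\mu_j$ vanishes on
the image of $\cM$. Define linear forms on $V$ by
$\nu_j(P):=\langle AP,p_j\rangle$. Then $\mu_j=\nu_j\circ\beta$ on $V_0$.
For $j\geq1$ this is Lemma \ref{lem4.1} (1). For $j=0$ it holds because
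$\nu_0(P)=-2P(1)$ for $P\in V'$.

As $\Sigma$ is self-adjoint,
$\nu_j((1-A)P)=\langle(1-\Sigma)AP,p_j\rangle=0$. Also
$\nu_i(p_j)=\langle p_j,p_i\rangle$. So the $\nu_j$ form a basis of the
linear forms that vanish on the image of $1-A$. By Lemma \ref{lem3.3} (1),
this image and $V'$ span $V$. Hence the $\nu_j$ are independent on $V'$,
and the $\mu_j$ are independent on $V_0$. Since $\cM$ has index zero, the
first assertion follows.

Let $\Theta_V$ be the constant of Lemma \ref{lem5.1} for the operator
$1-A$ on $V$ and the bases $p_j$, $\nu_j$. This operator is the identity
on $V/V^\sigma$, and it is the diagonalizable operator $1-\Sigma$ on
$V^\sigma$. Thus $\det(1-A+\eps)=\pm t_k^\sigma\eps^n+O(\eps^{n+1})$, and
so $|\Theta_V|=t_k^\sigma/\Omega_k^\sigma$.

To compare $\Theta$ with $\Theta_V$, choose a linear map $\tilde F:V\to V'$
with $\nu_i(\tilde Fp_j)=\delta_{ij}$. Choose a bounded operator
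$F:\cH_0\to V_0$ such that $\beta F(P|T)=\tilde FP$ whenever $P\in V$ and
$P(1)=0$. Then $\mu_i(Fh_j)=\delta_{ij}$. By Lemma \ref{lem3.2},
\begin{equation*}
 \det(\cM+\eps F)=Z_{-\sigma}(k)\,\det\bigl((\cM+\eps F)|_{V_0}\bigr).
\end{equation*}
Write the matrix of $1-A+\eps\tilde F$ using the basis $(z-1)^m$ in the
source and the basis $z^m$ in the target $(0\leq m\leq w)$. The change of
basis has determinant $1$. By Lemma \ref{lem3.3} (1) and (2), the matrix
is block triangular, with one block $-\sigma$ and the other block
$\beta\circ(\cM+\eps F)|_{V_0}$. Therefore
\begin{equation*}
 \det(1-A+\eps\tilde F)=\pm\,w!\,\det\bigl((\cM+\eps F)|_{V_0}\bigr).
\end{equation*}
Comparing the coefficients of $\eps^n$, we obtain
$|\Theta|=Z_{-\sigma}(k)|\Theta_V|/w!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $\sigma=+$, so that $n=d$. By Lemmas \ref{lem5.1} and \ref{lem5.2} and
by \eqref{eqn4.8},
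\begin{equation*}
 \lim_{\eps\to0}\bigl|\eps^{-d}\det\cM^+_{1-k+\eps}\bigr|
 =\frac{Z_-(k)}{w!}\,\frac{t_k^+P_k}{\Omega_k^+}.
\end{equation*}
On the other hand, Lemma \ref{lem3.1} (1) gives
\begin{equation*}
 Z_+(1-k+\eps)=\Bigl(\frac{\zeta'(2-2k)}{\zeta(1-2k)}\,\eps+O(\eps^2)\Bigr)
 \det\cM^+_{1-k+\eps}.
\end{equation*}
In view of \eqref{eqn1.3}, this proves the assertion on $R_k^+$.

Let $\sigma=-$, so that $n=d+1$. Choose a continuous linear form $\alpha$
on $\cH_0$ with $\alpha(h_0)=1$ and $\alpha(h_j)=0$ for $j\geq1$. Put
\begin{equation*}
 \cN(\eps):=\cM^-_{1-k+\eps}+\eps\,z\otimes\alpha .
\end{equation*}
By Lemma \ref{lem3.1} (2), the row $i=0$ of the matrix
$(\mu_i(\cN'(0)h_j))$ is $(2,0,\dots,0)$. The block $i,j\geq1$ is given by
\eqref{eqn4.8}. Hence
\begin{equation*}
 \lim_{\eps\to0}\bigl|\eps^{-d-1}\det\cN(\eps)\bigr|
 =\frac{Z_+(k)}{w!}\,\frac{2\,t_k^-P_k}{\Omega_k^-}.
\end{equation*}
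Since $e_{1-k}=-h_0$, Lemma \ref{lem3.1} (3) gives
$\det\cN(\eps)=(-\eps+O(\eps^2))Z_-(1-k+\eps)$. This proves the assertion
on $R_k^-$.
\end{proof}

\section{Formulae for the quotient at positive integers}
\label{sect6}

We now compare Theorem \ref{thm1.1} with the functional equation. Put
\begin{equation*}
 \Lambda(f,m):=(2\pi)^{-m}\Gamma(m)L(f,m).
\end{equation*}
The coefficient of $z^m$ in $r_f$ is $\binom wmi^{m+1}\Lambda(f,m+1)$.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By \eqref{eqn1.3}, $R_k^+(\eps)/R_k^-(\eps)=Q(1-k+\eps)Q(k+\eps)$. So
Theorem \ref{thm1.1} gives
\begin{equation*}
 \lim_{\eps\to0}\left|\frac{\zeta(1-2k+2\eps)}{\zeta(2-2k+2\eps)}\,
 Q(1-k+\eps)\right|Q(k)
 =\frac14\,\frac{t_k^+\,\Omega_k^-}{t_k^-\,\Omega_k^+}.
\end{equation*}
Taking $s=1-k+\eps$ in \eqref{eqn2.1}, we conclude that
\begin{equation*}
 Q(k)^2=2^{\frac12-k}\sqrt\pi\,\frac{\Gamma(k-\frac12)}{\Gamma(k)}\cdot
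 \frac14\,\frac{t_k^+\,\Omega_k^-}{t_k^-\,\Omega_k^+}.
\end{equation*}
Since $\sqrt\pi\,\Gamma(k-\frac12)/\Gamma(k)=4^{1-k}\pi\binom{2k-2}{k-1}$,
this is \eqref{eqn1.5}.

The values $\Lambda(f_j,2k-1)$ and $\Lambda(f_j,2k-2)$ are non-zero, as
they lie in the range of absolute convergence of the Euler product. By the
periods theorem of Manin and Shimura (\cite{M1,SH1}), the polynomials
$r_f^+/\Lambda(f,2k-2)$ and $r_f^-/\Lambda(f,2k-1)$ have algebraic
coefficients, and Galois conjugation permutes them as it permutes the
forms $f$. Their Gram determinants, with $z^w-1$ adjoined in the second
case, are therefore rational. Hence $\Omega_k^-/\Omega_k^+$ is a non-zero
rational multiple of
$\prod_j(\Lambda(f_j,2k-1)/\Lambda(f_j,2k-2))^2$. This proves
\eqref{eqn1.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Put $E_\sigma:=\prod_{n\geq2}(1-\sigma\lambda_n)>0$. Then $Z_-(1)=2E_-$.
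We have $\int_0^1\cL_1g\,dx=\int_0^1g\,dx$, and $\cL_1$ fixes $1/(1+z)$.
So the eigenvalue $\lambda_1(s)$ of $\cL_s$ near $1$ satisfies
\begin{equation*}
 \lambda_1'(1)=\frac2{\log2}\int_0^1\frac{\log x}{1+x}\,dx
 =-\frac{\pi^2}{6\log2}.
\end{equation*}
It follows that
\begin{equation}\label{eqn6.1}
 Z_+'(1)=\frac{\pi^2E_+}{6\log2},\qquad
 Q'(1)=\frac{\pi^2}{12\log2}\,\frac{E_+}{E_-}.
\end{equation}

For $k=1$ we have $V_0=0$. So Lemmas \ref{lem3.1} (1) and \ref{lem3.2}
give $\frac13Z_+(0)=Z_-(1)$. That is, $R_1^+(0)=3$ and $Z_+(0)=6E_-$.

Next let $\alpha(h)=h(1)$. By \eqref{eqn3.3}, differentiation carries
$\cM_0^-+z\otimes\alpha$ into the operator
$g\mapsto g-\cL_1g+\int_0^1g\,dx$. The latter equals $1-\cL_1$ on the
functions of integral zero, and induces the identity on the quotient.
As in Lemma \ref{lem3.2}, the determinant is therefore $E_+$. By
Lemma \ref{lem3.1} (3), $(1-4^{-s})Z_-(s)\to E_+$ as $s\to0$. Together
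with \eqref{eqn6.1}, this gives $s^2R_1^-(s)\to3/\pi^2$ and
$Q(s)/s\to12\log2\cdot E_-/E_+$.

Finally, letting $s\to0$ in \eqref{eqn2.1}, we obtain
\begin{equation*}
 Q'(1)=\frac{\pi}{6\sqrt2}\cdot12\log2\cdot\frac{E_-}{E_+}.
\end{equation*}
The product of this formula and the second formula in \eqref{eqn6.1} is
$Q'(1)^2=\pi^3\sqrt2/12$. Their quotient is \eqref{eqn1.8}.
\end{proof}

\section{Small weights and Ramanujan's cusp form}
\label{sect7}

In this last section we make \eqref{eqn1.5} explicit for small $k$, and in
particular verify \eqref{eqn1.7}. The integers $t_k^\sigma$ are computed
from the matrix of $\Sigma$ in the basis $z^m+\sigma z^{w-m}$ $(m<w/2)$,
to which $z^{w/2}$ is added when $\sigma=+$. We find
\begin{equation*}
 (t_k^+,t_k^-)=(2,1),\quad(16,2),\quad(216,10),\quad(19792,164)
\end{equation*}
for $k=2,3,4,6$, respectively.

If $d=0$, then $\Omega_k^+=1$ and $\Omega_k^-=2$. Hence
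\begin{equation*}
 Q(2)^2=\frac{\pi\sqrt2}8,\qquad
 Q(3)^2=\frac{3\pi\sqrt2}{16},\qquad
 Q(4)^2=\frac{27\pi\sqrt2}{128}.
\end{equation*}

For $k=6$ we have (\cite{KZ1})
\begin{align*}
 r_\Delta^+&=-\tfrac52\Lambda(\Delta,2)\,(4z-25z^3+42z^5-25z^7+4z^9),\\
 r_\Delta^-&\equiv-45\Lambda(\Delta,3)\,(z^2-3z^4+3z^6-z^8)
 \pmod{\RR\,(z^{10}-1)}.
\end{align*}
The polynomials in parentheses have squared norms $1237/60$ and $41/315$,
and the second is orthogonal to $z^{10}-1$. Thus
\begin{equation*}
 \Omega_6^+=\frac{1237}{60}\Bigl(\frac52\Lambda(\Delta,2)\Bigr)^2,\qquad
 \Omega_6^-=\frac{82}{315}\bigl(45\Lambda(\Delta,3)\bigr)^2,
\end{equation*}
and \eqref{eqn1.5} becomes
\begin{equation*}
 Q(6)^2=\frac{3\pi\sqrt2}{2048}
 \left(\frac{18\Lambda(\Delta,3)}{\Lambda(\Delta,2)}\right)^2
 =\frac{243\sqrt2}{512\,\pi}\left(\frac{L(\Delta,3)}{L(\Delta,2)}\right)^2 .
\end{equation*}

\begin{rem}\label{rem7.1}
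These formulae can be tested against the series \eqref{eqn2.2}. For
$k=2,3,4,6$, both sides of \eqref{eqn1.5} are approximately $0.5554$,
$0.8330$, $0.9372$ and $0.99096$.
\end{rem}

\end{document}
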